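# Automorphisms of the lambda calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Initial semantics models a language with binders by a monad, possibly enriched with equations or reductions. We ask how much of the language can be recovered from that monad, and we answer the question for the untyped lambda calculus.

The syntactic monad retains no trace of binding: it is a free first-order monad. Modulo β the situation is reversed. Two λ-theories contained in Böhm tree equality have isomorphic monads only if they are equal, and these monads have no nontrivial automorphism.

Modulo βη, symmetries appear, and we determine all of them. The outer automorphism group is an explicit group of reversible cellular automata. Its finitely generated subgroups are exactly those of the automorphism groups of one-sided full shifts. It acts faithfully on the lattice of extensional λ-theories. This lattice is therefore not rigid, and distinct extensional λ-theories can have isomorphic monads.

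## 1 Introduction

### 1.1 Summary

In the approach of Hirschowitz and Maggesi [HM10], developed in Lafont's thesis [Laf19], a signature specifies a language in two stages. One takes the initial model of the signature, and then keeps the underlying monad, or reduction monad. The second stage discards the constructors. The monad remembers variables and substitution, but it is not told which operation is application.

To know whether the resulting object captures the lambda calculus, one must know whether it determines application and abstraction. By initiality, this is a question about automorphisms. The ways of making a monad into the initial model of a signature form a torsor under its automorphism group, as soon as there is one such way.

The answer depends sharply on the equations. Consider the following translation of lambda terms, where $a$ and $b$ are fresh:

$$\varphi(x)=x,\qquad \varphi(t\,s)=\lambda a\,b.\ \varphi(t)\,b\,\varphi(s)\,a,\qquad \varphi(\lambda y.t)=\lambda a\,y\,b.\ \varphi(t)\,b\,a. \tag{1}$$

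We shall see that $\varphi$ is an involutive automorphism of the monad of lambda terms modulo βη, and that it is not conjugation by an invertible term. Nothing of the kind exists modulo β.

Our results are summarised in the table.

| Object | Automorphisms | Statement |
|---|---|---|
| syntax | those of a free first-order monad | Proposition 4 |
| terms modulo β, or modulo any theory up to Böhm tree equality | the identity only | Theorem 6 |
| reduction monad of β | the identity on terms | Corollary 8 |
| terms modulo βη | $G\rtimes\mathcal S$ | Theorem 13 |

Here $G$ is the classical group of invertible terms, and $\mathcal S$ is a group of cellular automata acting on the addresses of Böhm trees. The last line is our main result.

### 1.2 Synopsis

Section 2 fixes the terminology. Section 3 deals with syntax and Section 4 with β. Section 5 states the main result, which is proved in Section 6. Section 7 gives examples and the comparison with one-sided shifts. Section 8 treats the action on λ-theories. The proofs have not been checked by computer.

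### 1.3 Related work

The initiality of the lambda calculus modulo βη among monads $R$ with a linear isomorphism $R'\cong R$ is due to Hirschowitz and Maggesi [HM10]; see also [Laf19, Example 108] and Hyland [Hyl17]. We know of no earlier determination of the automorphisms of this monad.

The invertible terms, which give the inner automorphisms, were characterised by Dezani-Ciancaglini [Dez76] and by Bergstra and Klop [BK80]. Bucciarelli, De Faveri, Manzonetto and Salibra [BDMS26] study them through permutation trees.

Our method follows Cuntz [Cun80], who parametrises the endomorphisms of a Cuntz algebra by its unitaries. The answer resembles the description of the automorphisms of the Higman–Thompson groups by synchronizing transducers [BCMNO16]. Bleak, Cameron and Olukoya [BCO21] embed the automorphism groups of one-sided shifts in the outer automorphism groups of those groups. In universal algebra, automorphisms are likewise studied by transporting operations [PZ06].

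The decomposition in Section 3 is the extraction of maximal free expressions of Wadsworth [Wad71] and Hughes [Hug82]. In Section 8 we separate relational models by infinite η-expansions, a technique taken from [BMPR16]. For the lattice of λ-theories, see [LS04].

## 2 Monads and their automorphisms

All monads are on $\mathsf{Set}$, and we use the language of modules from [Laf19, Section 3.1]. Substitution is written $t\{x:=s\}$. We write $\mathsf{LC}$ for the monad of lambda terms modulo α.

A *λ-theory* $T$ is an equivalence relation on terms which contains β-conversion and is closed under substitution, application and abstraction. Its quotient monad is $\mathsf{LC}_T$. The theory is *extensional* if it contains η.

For $g\in R(\{x\})$ and $t\in R(X)$, put $g\langle t\rangle=g\{x:=t\}$. This makes $R(1)=R(\{x\})$ a monoid, with product $gk=g\langle k\rangle$ and unit $1=x$.

**Definition 1.** An invertible $g\in R(1)$ defines the *inner automorphism*
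$$c_g(t)=g\big\langle\, t\{x:=g^{-1}\langle x\rangle\text{ for all }x\in X\}\,\big\rangle,\qquad t\in R(X).$$
Since $\varphi c_g\varphi^{-1}=c_{\varphi(g)}$, the inner automorphisms form a normal subgroup of $\mathrm{Aut}(R)$. The quotient is $\mathrm{Out}(R)$.

**Remark 2.** We use two elementary facts.

1. Every endomorphism $m$ of the tautological module $R$ has the form $t\mapsto g\langle t\rangle$, with $g=m(x)$. Indeed $m(t)=m(x\{x:=t\})=m(x)\{x:=t\}$.
2. A monad isomorphism $\varphi:R\to S$ transports an application and an abstraction on $R$ to module morphisms on $S$. These satisfy β or η whenever the original ones do, and $\varphi$ becomes a morphism of models.

## 3 Syntax

Let $\Sigma$ be an algebraic signature, that is, a family of operations binding given numbers of variables in their arguments. Let $\hat\Sigma$ be its syntax. An occurrence of a proper subterm of $t$ is *free* if none of its variables is bound by a binder of $t$ lying outside that occurrence.

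**Definition 3.** A *skeleton of arity $n$* is a non-variable term whose maximal free proper subterm occurrences are, from left to right, the distinct variables $x_1,\dots,x_n$.

**Proposition 4.** *The monad $\hat\Sigma$ is the free monad on the first-order signature of skeletons.*

*Proof.* Let $t$ be a non-variable term with maximal free proper subterms $t_1,\dots,t_n$. Replace them by $x_1,\dots,x_n$, and call the result $s$.

Every other proper subterm of $s$ contains a variable bound further up. This was so in $t$, and such a variable occurrence cannot lie in any $t_i$. Thus $s$ is a skeleton and $t=s\{x_i:=t_i\}$.

Conversely, the maximal free proper subterms of an instance $s\{x_i:=t_i\}$ of a skeleton are exactly the $t_i$. So the decomposition is unique. By induction on size, evaluation of first-order terms over skeletons is a bijective monad morphism onto $\hat\Sigma$. ∎

**Corollary 5.** *Every countable algebraic signature extending that of the lambda calculus generates a monad isomorphic to $\mathsf{LC}$.*

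*Proof.* There are countably many skeletons. Each arity $n$ has infinitely many, for instance the terms $\lambda z.\,z\,z\cdots z\,x_1\cdots x_n$. ∎

For example, some automorphism of $\mathsf{LC}$ exchanges application with the pairing operation $\lambda z.\,z\,x_1\,x_2$.

## 4 The lambda calculus modulo β

Let $\mathcal B$ be the λ-theory equating the terms that have the same Böhm tree.

**Theorem 6.** *Let $T,T'\subseteq\mathcal B$ be λ-theories, and let $\varphi:\mathsf{LC}_{T'}\to\mathsf{LC}_T$ be a monad isomorphism. Then $T=T'$ and $\varphi$ is the identity. In particular $\mathrm{Aut}(\mathsf{LC}_\beta)$ is trivial.*

We use the following standard facts [Bar84].

- A term that is $\mathcal B$-equal to a β-normal form is β-equal to it.
- Head normal forms of $\mathcal B$-equal terms have the same number of abstractions, the same head variable and the same number of arguments.
- If a term has no head normal form, then none of its substitution instances has one.
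- (Genericity.) If $M$ has no head normal form and $C[M]$ is β-equal to a normal form $N$, then $C[M']=_\beta N$ for all $M'$.

The first step is to recognise abstractions from the monoid of unary operations. For a monad $R$, let $\mathcal E(R)$ be the set of idempotents $f\neq 1$ of $R(1)$ such that $afb=1$ for some $a,b\in R(1)$. Put $e=\lambda y.\,x\,y$.

**Lemma 7.** *If $T\subseteq\mathcal B$, then $e\in\mathcal E(\mathsf{LC}_T)$, and $ef=f$ for all $f\in\mathcal E(\mathsf{LC}_T)$.*

*Proof.* The term $e$ is idempotent, and it is a β-normal form different from $x$. We have $aeb=1$ for $a=x\,(\lambda z.z)$ and $b=\lambda y.x$.

Let $f\in\mathcal E(\mathsf{LC}_T)$, with $afb=1$. Then $a\langle f\langle b\rangle\rangle=_\beta x$. If $f$ had no head normal form, genericity would give $a\langle y\rangle=_\beta x$ for a fresh $y$. This is impossible, because $x$ is not free in $a\langle y\rangle$.

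Suppose that the head normal form of $f$ is $x\,M_1\cdots M_k$. Then that of $ff$ has $2k$ arguments. So $k=0$ and $f=1$, which is excluded. Hence $f$ is equal to an abstraction, and $ef=f$. ∎

*Proof of Theorem 6.* Transport application and abstraction along $\varphi$. Write $t\cdot s$ and $\lambda'y.t$ for the resulting operations on $\mathsf{LC}_T$, and put $e'=\varphi(e)=\lambda'y.\,x\cdot y$.

The isomorphism $\varphi$ maps $\mathcal E(\mathsf{LC}_{T'})$ onto $\mathcal E(\mathsf{LC}_T)$. By Lemma 7, both $e$ and $e'$ belong to the latter set and act on it as left identities. Hence $ee'=e'$ and $e'e=e$.

Consider the unary operations
$$P=\lambda y.\,x\cdot y,\qquad Q=\lambda'y.\,x\,y.$$
The two β-laws give $P\langle\lambda'y.t\rangle=\lambda y.t$ and $Q\langle\lambda y.t\rangle=\lambda'y.t$. Therefore $PQ=e$ and $QP=e'$, so that
$$PQ=e,\qquad QPe=e. \tag{2}$$
Moreover $Q=e'Q=ee'Q=eQ$. Thus both $P$ and $Q$ are represented by ordinary abstractions. Since $e$ is normal, the equations (2) hold modulo β for these representatives.

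By (2), both $P$ and $Q$ have a substitution instance equal to $e$. So they have head normal forms with head $x$:
$$P=\lambda y_1\dots y_m.\,x\,M_1\cdots M_k,\qquad Q=\lambda z_1\dots z_n.\,x\,N_1\cdots N_l,\qquad m,n\ge1 .$$

The head normal form of $PQ$ has $m+\max(0,n-k)$ abstractions. Hence $m=1$ and $k\ge n\ge 1$. It follows that $Pe$ has a head normal form with one abstraction, head $x$ and $k$ arguments. That of $QPe$ then has $n+\max(0,1-l)$ abstractions and $k+\max(0,l-1)$ arguments. Both numbers equal $1$, so $n=k=l=1$.

Thus $P=\lambda y.\,x\,M$ and $Q=\lambda z.\,x\,N$, and (2) becomes
$$N\{z:=M\{x:=Q\}\}=y,\qquad M\{x:=e,\ y:=N\{x:=Pe\}\}=z .$$
So $M$ and $N$ have head normal forms which do not begin with an abstraction and whose head is not $x$. These are $y$ applied to $r$ arguments and $z$ applied to $r'$ arguments, for some $r$ and $r'$. The first equation forces $r+r'=0$. We conclude that $P=Q=e$.

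Consequently $t\cdot s=P\langle t\rangle\,s=t\,s$ and $\lambda'y.t=Q\langle\lambda y.t\rangle=\lambda y.t$. So $\varphi$ preserves the usual constructors. By initiality of $\mathsf{LC}$, it commutes with the two quotient maps from $\mathsf{LC}$, which proves the theorem. ∎

The *reduction monad of β* has underlying monad $\mathsf{LC}$. It has one reduction from $t$ to $s$ for each redex occurrence of $t$ whose contraction gives $s$. It is specified by the β-rule and the three unary congruence rules [Laf19, Chapter 5].

**Corollary 8.** *Every automorphism of the reduction monad of β is the identity on terms.*

*Proof.* Let $\varphi$ be the underlying monad automorphism, and let $n(t,s)$ be the finite number of reductions from $t$ to $s$. Then $n(\varphi t,\varphi s)=n(t,s)$. So $\varphi$ induces an automorphism of $\mathsf{LC}_\beta$, which is the identity by Theorem 6.

The term $\varphi(x\,y)$ is therefore normal and β-equal to $x\,y$, hence equal to it. So $\varphi$ and $\varphi^{-1}$ preserve application. They also fix variables, so they send abstractions to abstractions.

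Write $\varphi(\lambda y.t)=\lambda y.t'$. For every term $r$,
$$n\big((\lambda y.t)\,y,\ r\big)=[r=t]+\sum_{N\,:\,N y=r}n(\lambda y.t,N),$$
where the bracket is $1$ or $0$ according to the truth of its content. Compare this with the same identity for $t'$ and $\varphi(r)$. The left-hand sides agree, and so do the sums. Hence $\varphi(t)=t'$. Thus $\varphi$ preserves abstraction as well, and it is the identity by initiality. ∎

## 5 The lambda calculus modulo βη

From now on, $\Lambda$ denotes $\mathsf{LC}_{\beta\eta}$.

### 5.1 The tree of addresses

Let $\mathbb T=\mathbb N^*$ be the set of finite words of natural numbers, ordered by prefix, with empty word $\varepsilon$. The letter $i$ should be read as "the argument number $i$".

For $h\in\mathrm{Aut}(\mathbb T)$ and a word $w$, the *section* $h_w\in\mathrm{Aut}(\mathbb T)$ and the permutation $\pi^h_w$ of $\mathbb N$ are defined by
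$$h(wv)=h(w)\,h_w(v),\qquad h(wi)=h(w)\,\pi^h_w(i).$$
The family $(\pi^h_w)_w$ is the *portrait* of $h$, and it determines $h$.

**Definition 9.** An automorphism of $\mathbb T$ is *finitary* if its portrait consists of finitely supported permutations, almost all trivial. The finitary automorphisms form a group $G$.

The *depth* of $g\in G$ is the least $d$ such that $\pi^g_w$ is trivial whenever $|w|\ge d$. We define $\hat g\in\Lambda(1)$ by induction on the depth, starting from $\hat 1=x$. With $\pi=\pi_\varepsilon^g$ and $n$ large,
$$\hat g=\lambda y_0\dots y_{n-1}.\ x\ \widehat{g_0^{-1}}\langle y_{\pi(0)}\rangle\cdots\widehat{g_{n-1}^{-1}}\langle y_{\pi(n-1)}\rangle . \tag{3}$$
By η, this does not depend on $n$. The terms $\lambda x.\hat g$ are the *finite hereditary permutations*.

**Proposition 10** (Dezani-Ciancaglini; Bergstra and Klop)**.** *The map $g\mapsto\hat g$ is an isomorphism from $G$ onto the group of invertible elements of $\Lambda(1)$.*

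*Proof.* The product $gk$ has root permutation $\pi^g_\varepsilon\pi^k_\varepsilon$ and sections $(gk)_i=g_{\pi^k_\varepsilon(i)}k_i$. Substituting $\hat k$ in (3) and using induction on depth gives $\widehat{gk}=\hat g\hat k$.

Suppose $\hat g=x$. Apply both sides to $y_0,\dots,y_{n-1}$. The Church–Rosser theorem gives $\widehat{g_i^{-1}}\langle y_{\pi(i)}\rangle=y_i$. So $\pi$ is trivial, and every $g_i$ is trivial by induction.

Surjectivity is the theorem of [Dez76, BK80], see [Bar84, Section 21.2]: a closed term has a two-sided inverse for composition modulo βη if and only if it is βη-equal to a finite hereditary permutation. ∎

We identify $g$ with $\hat g$. Define injections $A,B:\mathbb T\to\mathbb T$ by
$$A(w)=0w,\qquad B(\varepsilon)=\varepsilon,\qquad B(iw)=(i+1)w .$$
Their images partition $\mathbb T$. For $g,k\in\mathrm{Aut}(\mathbb T)$, let $[g,k]$ be the automorphism such that
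$$[g,k]\,A=A\,g,\qquad [g,k]\,B=B\,k.$$
Let $C\in G$ exchange the first letters $0$ and $1$, leaving the rest of each word unchanged. For $g,k\in G$ we have $[g,k]\in G$, and (3) gives
$$[g,k]\langle f\rangle=\lambda z.\ k\big\langle f\ g^{-1}\langle z\rangle\big\rangle,\qquad C\langle f\rangle=\lambda y\,z.\ f\,z\,y. \tag{4}$$

### 5.2 Translations and local automorphisms

Let $u\in G$. The operations $(t,s)\mapsto u^{-1}\langle t\rangle\,s$ and $t\mapsto u\langle\lambda y.t\rangle$ are linear and satisfy β and η. We may therefore use the recursion principle of $\Lambda$ [Laf19, Section 4.5].

**Definition 11.** The *translation* $\varphi_u$ is the unique monad endomorphism of $\Lambda$ such that
$$\varphi_u(t\,s)=u^{-1}\langle\varphi_u(t)\rangle\ \varphi_u(s),\qquad \varphi_u(\lambda y.t)=u\langle\lambda y.\varphi_u(t)\rangle .$$

**Definition 12.** An automorphism $s$ of $\mathbb T$, with portrait $\pi$, is *local* if there are $n$ and $k$ such that:

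- (a) every $\pi_w$ fixes all letters $i\ge n$;
- (b) $\pi_{wiv}=\pi_v$ whenever $i\ge n$;
- (c) $\pi_{wv}=\pi_v$ whenever $|v|\ge k$.

We denote by $\mathcal S$ the set of those $s$ such that both $s$ and $s^{-1}$ are local.

In other words, the letters $i\ge n$ are walls. A local automorphism fixes the walls and rewrites the blocks between them independently, all by the same rule. The rule permutes each letter according to the $k$ preceding ones.

### 5.3 The main result

**Theorem 13.** *For each $s\in\mathcal S$, the element $u=s\,[s,s]^{-1}$ belongs to $G$, and $\Phi_s=\varphi_u$ is an automorphism of $\Lambda$. The set $\mathcal S$ is a group, and $s\mapsto\Phi_s$ is a homomorphism. Every automorphism of $\Lambda$ is $c_g\circ\Phi_s$ for a unique pair $(g,s)\in G\times\mathcal S$. Thus*
$$\mathrm{Aut}(\mathsf{LC}_{\beta\eta})\cong G\rtimes\mathcal S,\qquad \mathrm{Out}(\mathsf{LC}_{\beta\eta})\cong\mathcal S .$$

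## 6 Proof of Theorem 13

We first show that every automorphism is a translation. We then let translations act on $\mathbb T$, which tells us when they are invertible. Finally we compute the quotient by inner automorphisms.

### 6.1 Automorphisms are translations

**Lemma 14.**

1. *Every automorphism of $\Lambda$ is a translation, and $\varphi_u$ determines $u$.*
2. *We have $\varphi_1=\mathrm{id}$ and $\varphi_u\varphi_v=\varphi_{\varphi_u(v)\,u}$.*
3. *We have $c_g=\varphi_{g[g,g]^{-1}}$.*

*Proof.* 1. The laws β and η say that abstraction $\mathsf{abs}:\Lambda'\to\Lambda$ is a module isomorphism whose inverse is curried application. Transport this structure along an automorphism $\varphi$. The new abstraction is again a module isomorphism. By Remark 2 and Proposition 10, it equals $u\langle\mathsf{abs}(-)\rangle$ for some $u\in G$. Its inverse gives the new application, $u^{-1}\langle t\rangle\,s$. By initiality, $\varphi=\varphi_u$. Finally, $u^{-1}=\lambda y.\,\varphi_u(x\,y)$.

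2. The composite satisfies the two equations of Definition 11 for $\varphi_u(v)\,u$. Indeed, a monad morphism sends $v\langle t\rangle$ to $\varphi_u(v)\langle\varphi_u t\rangle$.

3. Let $t^\circ$ be obtained from $t$ by substituting $g^{-1}\langle x\rangle$ for each free variable $x$ other than $y$. Then $c_g(\lambda y.t)=g\langle\lambda y.t^\circ\rangle$. By (4), $\lambda y.\,c_g(t)=[g,g]\langle\lambda y.t^\circ\rangle$. So $c_g$ transports $\mathsf{abs}$ to $g[g,g]^{-1}\langle\mathsf{abs}(-)\rangle$, and we conclude as in 1. ∎

### 6.2 Translations act on addresses

For $u\in G$, define $h_u:\mathbb T\to\mathbb T$ by $h_u(\varepsilon)=\varepsilon$ and $h_u(iw)=(uB)^i\,uA\,h_u(w)$. This is the unique map fixing $\varepsilon$ such that
$$h_uA=uA\,h_u,\qquad h_uB=uB\,h_u . \tag{5}$$
By induction, it preserves lengths and the prefix order. It need not be surjective.

**Lemma 15.** *For all $u,g\in G$, we have $\varphi_u(g)\,h_u=h_u\,g$. Moreover $h_{\varphi_u(v)u}=h_uh_v$ for all $v\in G$.*

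*Proof.* The elements $g$ satisfying the first equation form a subgroup. We show that it contains $C$ and is closed under $[-,-]$.

This suffices. Iterating $[1,-]$ on $C$ produces all adjacent transpositions of the first letter. Iterating it on $[g,1]$ places $g$ below any chosen first letter. Induction on depth then yields all of $G$.

Applying $\varphi_u$ to the first formula of (4) gives
$$\varphi_u[g,k]=u\,[\varphi_ug,\varphi_uk]\,u^{-1}.$$
Suppose that $g$ and $k$ satisfy the equation. Then
$$\varphi_u[g,k]\ h_uA=u\,[\varphi_ug,\varphi_uk]\,A\,h_u=uA\,\varphi_u(g)\,h_u=uA\,h_u\,g=h_u\,[g,k]\,A .$$
The same computation works with $B$ and $k$. Since the images of $A$ and $B$ cover $\mathbb T$, the element $[g,k]$ satisfies the equation.

Now put $u_2=u\,[1,u]$. By (4),
$$u_2\langle\lambda y\,z.t\rangle=u\langle\lambda y.\,u\langle\lambda z.t\rangle\rangle,\qquad u_2^{-1}\langle f\rangle\,z\,y=u^{-1}\big\langle u^{-1}\langle f\rangle\,z\big\rangle\,y .$$
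Hence $\varphi_u(C)=u_2\,C\,u_2^{-1}$.

We have $u_2A=uA$ and $u_2B=uBu$. So (5) gives $h_uW=u_2Wh_u$ for each $W\in\{A,\ BA,\ BB\}$. The images of these three maps cover $\mathbb T$, and composition with $C$ on the left permutes the three maps. Therefore
$$\varphi_u(C)\,h_uW=u_2\,CW\,h_u=h_u\,CW,$$
and $C$ satisfies the equation.

For the second claim, the first one gives
$$h_uh_vA=h_u\,vA\,h_v=\varphi_u(v)\,h_uA\,h_v=\varphi_u(v)\,u\,A\,h_uh_v,$$
and similarly for $B$. Uniqueness in (5) concludes. ∎

Write $h\approx k$ when $hk^{-1}\in G$, and let
$$\mathcal N=\{h\in\mathrm{Aut}(\mathbb T)\ :\ h\approx[h,h]\ \text{ and }\ h^{-1}\approx[h^{-1},h^{-1}]\}.$$

**Proposition 16.** *The set $\mathcal N$ is a group, and $\varphi_u\mapsto h_u$ is an isomorphism $\mathrm{Aut}(\Lambda)\to\mathcal N$. Its inverse sends $h$ to $\varphi_{h[h,h]^{-1}}$. The inner automorphism $c_g$ corresponds to $g$.*

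*Proof.* By Lemmas 14 and 15, $\varphi_u\mapsto h_u$ is a monoid homomorphism on translations. So if $\varphi_u$ is an automorphism, then $h_u\in\mathrm{Aut}(\mathbb T)$. Equation (5) then reads $h_u=u\,[h_u,h_u]$. Thus $h_u$ determines $u$, and $h_u\approx[h_u,h_u]$. The same applies to the inverse, so $h_u\in\mathcal N$.

Conversely, let $h\in\mathcal N$. Put $u=h[h,h]^{-1}$ and $v=h^{-1}[h^{-1},h^{-1}]^{-1}$, both in $G$. Uniqueness in (5) gives $h_u=h$ and $h_v=h^{-1}$.

Write $\varphi_u\varphi_v=\varphi_w$. Then $h_w$ is the identity, so $w=1$ by (5). Likewise $\varphi_v\varphi_u$ is the identity. So $\varphi_u$ is an automorphism with image $h$.

The last assertion follows from Lemma 14(3). ∎

### 6.3 Dividing by inner automorphisms

The permutation of $hk^{-1}$ at the vertex $k(w)$ is $\pi^h_w(\pi^k_w)^{-1}$. So $h\approx k$ means that the portraits of $h$ and $k$ differ at finitely many vertices, each time by a finitely supported permutation.

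If $h$ has portrait $\pi$, then $[h,h]$ has the following portrait:

- at $\varepsilon$, the permutation $0\mapsto0$, $\ i+1\mapsto\pi_\varepsilon(i)+1$;
- at $0w$, the permutation $\pi_w$;
- at $(i+1)w$, the permutation $\pi_{iw}$.

**Lemma 17.** *If $s$ is local, then $s\approx[s,s]$. Conversely, suppose $h\approx[h,h]$. Then $\pi^h_\varepsilon$ is finitely supported, and the sections $h_i$ take a constant value $h_\infty$ for large $i$. This value is local, and $h\approx h_\infty$.*

*Proof.* For given $n$ and $k$, let $F$ be the finite set of words of length less than $k$ whose letters are all less than $n$.

Let $s$ be local with parameters $n,k$ and portrait $\pi$. If $w\notin F$, then (b) or (c) gives $\pi_{iw}=\pi_w$ for every $i$. If $i\ge n$, then (b) gives the same equality for every $w$. So the portraits of $s$ and $[s,s]$ differ at finitely many vertices. All permutations involved are finitely supported, by (a). Hence $s\approx[s,s]$.

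Now suppose $h\approx[h,h]$, and let $\pi$ be the portrait of $h$. For large $i$ we have $\pi_\varepsilon(i+1)=\pi_\varepsilon(i)+1$. So $\pi_\varepsilon$ is eventually of the form $i\mapsto i+c$. Since it is a bijection of $\mathbb N$, we have $c=0$.

Next, $\pi_{0w}$ differs from $\pi_w$ by a finitely supported permutation, and so does $\pi_{(i+1)w}$ from $\pi_{iw}$. By induction, every $\pi_w$ is finitely supported.

Choose $n$ and $k$ so that every nonempty word at which the portraits of $h$ and $[h,h]$ differ has the form $iw$, with $i<n$ and $w\in F$. Then
$$\pi_{iw}=\pi_w\quad(w\notin F,\ \text{any } i),\qquad\qquad \pi_{iw}=\pi_{nw}\quad(i\ge n,\ \text{any } w). \tag{6}$$
The second equation says that $h_i=h_n$ for $i\ge n$. Put $h_\infty=h_n$; its portrait is $\rho_w=\pi_{nw}$.

The complement of $F$ is closed under adding letters on the left. So the first equation of (6) gives $\pi_{vw}=\pi_w$ for all $v$ and all $w\notin F$. In particular $\rho_w=\pi_w$ outside $F$, and hence $h\approx h_\infty$.

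It remains to check that $h_\infty$ is local. If $|v|\ge k$, then $\rho_{wv}=\pi_v=\rho_v$, which is (c). If $i\ge n$, then $\rho_{wiv}=\pi_{iv}=\rho_v$, which is (b). By (b) and (c), the portrait $\rho$ takes finitely many values, each finitely supported. Enlarging $n$ preserves (b) and ensures (a). ∎

*End of the proof of Theorem 13.* Let $h,k\in\mathcal N$. For large $i$,
$$(hk)_i=h_{\pi^k_\varepsilon(i)}\,k_i=h_\infty k_\infty.$$
So $h\mapsto h_\infty$ is a homomorphism. Its values lie in $\mathcal S$, because $h_\infty$ and $(h_\infty)^{-1}=(h^{-1})_\infty$ are local.

By Lemma 17 we have $\mathcal S\subseteq\mathcal N$, and by (b) we have $s_\infty=s$ for $s\in\mathcal S$. So the homomorphism is a retraction onto $\mathcal S$, which is therefore a subgroup.

Its kernel is $G$. Indeed, finitary automorphisms have trivial sections at large letters, and $h\approx h_\infty$. Hence $\mathcal N=G\rtimes\mathcal S$, and Proposition 16 concludes. ∎

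## 7 Examples

### 7.1 Explicit translations

**Example 18.** A finitely supported permutation of $\mathbb N$, applied to every letter of a word, is an element of $\mathcal S$.

Let $s$ exchange the letters $0$ and $1$. Then $u=s[s,s]^{-1}$ has trivial sections at all letters, and its root permutation is $0\mapsto1\mapsto2\mapsto0$. So
$$u\langle f\rangle=\lambda y_0\,y_1\,y_2.\ f\,y_1\,y_2\,y_0,$$
and $\Phi_s$ is the translation (1) of the introduction. By Theorem 13, it is an involution and it is not inner.

**Non-example 19.** For $u=C$, the map $h_u$ adds one to every letter. It is not surjective, so $\varphi_C$ is not an automorphism.

### 7.2 One-sided shifts

Consider the space of left-infinite sequences $\cdots x_{-1}x_0$ over $\{0,\dots,m-1\}$. Let $\mathcal H_m$ be the group of its homeomorphisms that commute with deletion of the last letter. This is the automorphism group of the one-sided full shift.

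By the Curtis–Hedlund–Lyndon theorem [Hed69], each $F\in\mathcal H_m$ is given by a local rule $F(x)_j=f(x_{j-k},\dots,x_j)$, for some $k\ge1$.

**Theorem 20.** *Every $\mathcal H_m$ embeds in $\mathrm{Out}(\Lambda)$. Conversely, every finitely generated subgroup of $\mathrm{Out}(\Lambda)$ embeds in some $\mathcal H_m$.*

*Proof.* Let $F\in\mathcal H_m$, and let $w$ be a nonempty word over $\{0,\dots,m-1\}$ with first letter $a$. Define $s_F(w)$ to be the last $|w|$ letters of $F(\cdots aaa\,w)$.

If $b$ is the first letter of $s_F(w)$, the local rule shows that $F(\cdots aaa\,w)=\cdots bbb\,s_F(w)$. Hence $s_{F'}s_F=s_{F'F}$.

Extend $s_F$ to $\mathbb T$ by fixing the letters $i\ge m$ and treating the blocks between them separately. The result is a tree automorphism with inverse $s_{F^{-1}}$. It is local with parameters $m$ and $k$, and it determines the local rule of $F$. So $F\mapsto s_F$ embeds $\mathcal H_m$ in $\mathcal S$.

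For the converse, let $\mathcal S_n$ consist of the elements of $\mathcal S$ satisfying (a) and (b) for $n$. These conditions say that $s$ fixes the walls $i\ge n$ and acts block by block. So the $\mathcal S_n$ form an increasing sequence of subgroups with union $\mathcal S$. It suffices to embed $\mathcal S_n$ in $\mathcal H_{n+1}$.

For $s\in\mathcal S_n$ and a sequence $x$ over $\{0,\dots,n\}$, let $F_s(x)_j$ be the last letter of $s(x_{j-N}\cdots x_j)$. By (c), this does not depend on $N\ge k$. So $F_s$ is continuous and commutes with the shift.

Taking $N$ large shows that $F_sF_{s'}=F_{ss'}$. Finally, $F_s(\cdots nnn\,w)=\cdots nnn\,s(w)$ for every block $w$, so $F_s$ determines $s$. ∎

**Corollary 21.** *The group $\mathrm{Out}(\Lambda)$ contains every finite group and a nonabelian free group. It is not finitely generated.*

*Proof.* Example 18 provides all finite symmetric groups. The group $\mathcal H_3$ contains a nonabelian free group [BFK90]. Each $\mathcal S_n$ is a proper subgroup, since it omits the letterwise exchange of $n$ and $n+1$. ∎

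## 8 The lattice of extensional λ-theories

We regard an extensional λ-theory $T$ as a relation on $\Lambda$. By Definition 11, its preimage $\varphi_u^{-1}(T)$ is again an extensional λ-theory. Inner automorphisms fix every $T$, since $c_g(t)$ is obtained from $t$ by a substitution and a context. So $\mathrm{Out}(\Lambda)$ acts on the lattice of extensional λ-theories.

**Theorem 22.** *This action is faithful.*

In particular, the automorphism group of this lattice contains every $\mathcal H_m$. Moreover, an automorphism $\varphi$ induces an isomorphism between the monads of $\varphi^{-1}(T)$ and $T$. So, in contrast with Theorem 6, *an extensional λ-theory is not determined by its monad*.

### 8.1 Relational models

An *extensional relational graph model*, here simply a *model*, is a nonempty set $D$ with a bijection $\mathcal M_f(D)\times D\to D$, written $(m,\alpha)\mapsto m\to\alpha$. Here $\mathcal M_f(D)$ is the set of finite multisets over $D$.

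A term is interpreted by the set of its judgements $\Gamma\vdash t:\alpha$, where $\Gamma$ assigns multisets to variables. The rules are
$$\frac{}{x:[\alpha]\vdash x:\alpha}\qquad\frac{\Gamma,\,y:m\vdash t:\alpha}{\Gamma\vdash\lambda y.t:m\to\alpha}\qquad\frac{\Gamma\vdash t:[\beta_1,\dots,\beta_r]\to\alpha\quad(\Delta_j\vdash s:\beta_j)_{j\le r}}{\Gamma+\sum_j\Delta_j\vdash t\,s:\alpha}$$

We use two known results [MR14, BMR18].

- Equality of interpretations is an extensional λ-theory $\mathrm{Th}(D)$.
- (Approximation theorem.) The judgements of a term are those of the finite approximants of its Böhm tree, where $\bot$ has no judgement.

For each $i$, an element $\alpha$ is uniquely of the form $\alpha(0)\to\cdots\to\alpha(i)\to\gamma$. Define $P_D(\alpha)\subseteq\mathbb T$ as follows: it contains $\varepsilon$, and it contains $iw$ when $w\in P_D(\beta)$ for some $\beta\in\alpha(i)$. Thus
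$$P_D(m\to\gamma)=A\Big(\bigcup_{\beta\in m}P_D(\beta)\Big)\ \cup\ B\big(P_D(\gamma)\big). \tag{7}$$
An infinite word $p=p_0p_1\cdots$ is a *branch* of $D$ if some $P_D(\alpha)$ contains all its prefixes.

Put
$$E_i=\lambda f\,x\,y_0\dots y_i.\ x\,y_0\cdots y_{i-1}\,(f\,y_i).$$
For an infinite word $p$ of period $r$, choose a closed term $J_p$ such that $J_p=_\beta E_{p_0}(\cdots(E_{p_{r-1}}J_p)\cdots)$. The next lemma is a variant of the witness criterion of [BMPR16].

**Lemma 23.** *The equation $J_p\,x=x$ holds in $D$ if and only if $p$ is not a branch of $D$.*

*Proof.* Put $J^N=E_{p_0}(\cdots(E_{p_{N-1}}\Omega)\cdots)$, where $\Omega$ is unsolvable. The Böhm trees of the terms $J^Nx$ are cofinal among the finite approximants of that of $J_p\,x$.

Suppose that the judgements of $f\,y$ are exactly the $y:[\beta]\vdash f\,y:\beta$ with $\beta$ in some set $S$. By the typing rules, those of $E_i\,f\,x$ are exactly the $x:[\alpha]\vdash E_i\,f\,x:\alpha$ such that all elements of $\alpha(i)$ lie in $S$.

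By induction on $N$, the judgements of $J^Nx$ are therefore the $x:[\alpha]\vdash J^Nx:\alpha$ with $p_0\cdots p_{N-1}\notin P_D(\alpha)$. The approximation theorem concludes. ∎

### 8.2 Twisting a model

**Lemma 24.** *For each model $D$ and each $u\in G$, there is a model $D_u$ with $\mathrm{Th}(D_u)=\varphi_u^{-1}\mathrm{Th}(D)$. An infinite word $p$ is a branch of $D_u$ if and only if $h_u(p)$ is a branch of $D$.*

*Proof.* We show by induction on depth that the judgements of $u\langle x\rangle$ are the $x:[\alpha]\vdash u\langle x\rangle:\bar u\alpha$, for a bijection $\bar u$ of $D$ with inverse $\overline{u^{-1}}$.

Apply the typing rules to (3), with $\pi=\pi^u_\varepsilon$ and $n$ large. They give a function $\bar u$ with
$$\bar u(m_0\to\cdots\to m_{n-1}\to\gamma)=m'_0\to\cdots\to m'_{n-1}\to\gamma,\qquad m'_{\pi(i)}=\overline{u_i}(m_i).$$
Since $u\langle t\rangle=_\beta(\lambda x.u)\,t$, the judgements of $u\langle t\rangle$ are obtained from those of $t$ by applying $\bar u$ to the type. So the equations $uu^{-1}=u^{-1}u=1$ make $\bar u$ and $\overline{u^{-1}}$ mutually inverse. The displayed formula also gives, by the same induction,
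$$P_D(\bar u\alpha)=u\big(P_D(\alpha)\big).$$

Let $D_u$ be the set $D$ with the arrow $m\to_u\gamma=\bar u(m\to\gamma)$. By induction on $t$, the judgements of $t$ in $D_u$ are those of $\varphi_u(t)$ in $D$. This proves the first claim.

For the second, (7) gives
$$P_D(m\to_u\gamma)=uA\Big(\bigcup_{\beta\in m}P_D(\beta)\Big)\ \cup\ uB\big(P_D(\gamma)\big).$$
The maps $uA$ and $uB$ are injective with disjoint images. Compare this equation with (7) for $D_u$, using (5). Induction on the length of $w$ plus the sum of its letters yields
$$w\in P_{D_u}(\alpha)\iff h_u(w)\in P_D(\alpha).$$
Since $h_u$ preserves lengths and prefixes, it extends to infinite words, and the claim follows. ∎

**Lemma 25.** *For each periodic word $q$ there is a model $D$ which has $q$ as a branch, and in which every branch has a tail whose finite factors are all factors of $q$.*

*Proof.* Let $r$ be a period of $q$. Let $D_0$ consist of an element $*$ and of distinct elements $\alpha_{j,l}$, for $j\in\mathbb Z/r$ and $0\le l\le q_j$. Put $\alpha_j=\alpha_{j,q_j}$, and define
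$$[\,]\to *\ =\ *,\qquad [\alpha_{j+1}]\to *\ =\ \alpha_{j,0},\qquad [\,]\to\alpha_{j,l}\ =\ \alpha_{j,l+1}\quad(l<q_j).$$
This is a bijection from a subset of $\mathcal M_f(D_0)\times D_0$ onto $D_0$.

Obtain $D_{N+1}$ from $D_N$ by adding a new element $m\to\gamma$ for each pair over $D_N$ on which the arrow is still undefined. The union $D$ is a model.

The only nonempty argument of $\alpha_j$ is $\alpha_j(q_j)=[\alpha_{j+1}]$. So $q$ is a branch.

The arguments of an element of $D_{N+1}$ lie in $D_N$, and those of an element of $D_0$ are among the $\alpha_j$. So a descent through arguments which starts in $D_N$ reaches some $\alpha_j$ within $N+1$ steps, if it continues that far. From there on it spells a factor of $q$. ∎

### 8.3 Proof of Theorem 22

Let $s\in\mathcal S$ be nontrivial, and write $\Phi_s=\varphi_u$, so that $h_u=s$. Choose a word $w$ with $s(w)\ne w$. Choose a wall $N$ for $s$ which is larger than every letter of $w$ and of $s(w)$. Put
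$$p=(Nw)^\omega,\qquad q=s(p)=(N\,s(w))^\omega,$$
and let $D$ be the model given by Lemma 25 for $q$.

Every tail of $p$ contains the factor $NwN$, which is not a factor of $q$. So $p$ is not a branch of $D$. On the other hand, $p$ is a branch of $D_u$ by Lemma 24.

By Lemma 23, the equation $J_p\,x=x$ belongs to $\mathrm{Th}(D)$ but not to $\mathrm{Th}(D_u)=\Phi_s^{-1}\mathrm{Th}(D)$. Hence $s$ moves $\mathrm{Th}(D)$. ∎

## Conclusion

The constructors of the lambda calculus can be recovered from its monad modulo β and from its reduction monad, but not from its syntactic monad. Modulo βη they can be recovered exactly up to the group $G\rtimes\mathcal S$. This ambiguity has semantic content, since every outer symmetry moves the theory of some relational model.

Our results concern isomorphisms only. We do not classify the non-invertible monad endomorphisms of $\mathsf{LC}_{\beta\eta}$. Nor do we know whether every automorphism of the lattice of extensional λ-theories comes from $\mathcal S$.

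## References

- [Bar84] H. Barendregt. *The Lambda Calculus: Its Syntax and Semantics.* Revised edition, North-Holland, 1984.
- [BCMNO16] C. Bleak, P. Cameron, Y. Maissel, A. Navas, F. Olukoya. The further chameleon groups of Richard Thompson and Graham Higman: automorphisms via dynamics for the Higman–Thompson groups $G_{n,r}$. arXiv:1605.09302.
- [BCO21] C. Bleak, P. Cameron, F. Olukoya. Automorphisms of shift spaces and the Higman–Thompson groups: the one-sided case. *Discrete Analysis* 2021:15.
- [BDMS26] A. Bucciarelli, A. De Faveri, G. Manzonetto, A. Salibra. Groups and inverse semigroups in lambda calculus. arXiv:2602.05654.
- [BFK90] M. Boyle, J. Franks, B. Kitchens. Automorphisms of one-sided subshifts of finite type. *Ergodic Theory Dynam. Systems* 10, 1990.
- [BK80] J. Bergstra, J. W. Klop. Invertible terms in the lambda calculus. *Theoret. Comput. Sci.* 11, 1980.
- [BMPR16] F. Breuvart, G. Manzonetto, A. Polonsky, D. Ruoppolo. New results on Morris's observational theory: the benefits of separating the inseparable. FSCD 2016.
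- [BMR18] F. Breuvart, G. Manzonetto, D. Ruoppolo. Relational graph models at work. *Log. Methods Comput. Sci.* 14(3), 2018.
- [Cun80] J. Cuntz. Automorphisms of certain simple C\*-algebras. In *Quantum Fields, Algebras, Processes*, Springer, 1980.
- [Dez76] M. Dezani-Ciancaglini. Characterization of normal forms possessing inverse in the λ-β-η-calculus. *Theoret. Comput. Sci.* 2, 1976.
- [Hed69] G. A. Hedlund. Endomorphisms and automorphisms of the shift dynamical system. *Math. Systems Theory* 3, 1969.
- [HM10] A. Hirschowitz, M. Maggesi. Modules over monads and initial semantics. *Inform. and Comput.* 208, 2010.
- [Hug82] R. J. M. Hughes. Super-combinators: a new implementation method for applicative languages. LFP 1982.
- [Hyl17] J. M. E. Hyland. Classical lambda calculus in modern dress. *Math. Structures Comput. Sci.* 27, 2017.
- [Laf19] A. Lafont. *Signatures and models for syntax and operational semantics in the presence of variable binding.* PhD thesis, IMT Atlantique, 2019. arXiv:1910.09162.
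- [LS04] S. Lusin, A. Salibra. The lattice of lambda theories. *J. Logic Comput.* 14, 2004.
- [MR14] G. Manzonetto, D. Ruoppolo. Relational graph models, Taylor expansion and extensionality. *Electron. Notes Theor. Comput. Sci.* 308, 2014.
- [PZ06] B. Plotkin, G. Zhitomirski. On automorphisms of categories of free algebras of some varieties. *J. Algebra* 306, 2006.
- [Wad71] C. Wadsworth. *Semantics and pragmatics of the lambda-calculus.* DPhil thesis, Oxford, 1971.
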